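\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,parskip}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{alphatheorem}{Theorem}
\renewcommand\thealphatheorem{\Alph{alphatheorem}}

\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cF{\mathcal{F}}
\newcommand\cI{\mathcal{I}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cT{\mathcal{T}}
\newcommand\bA{\mathbb{A}}
\newcommand\fS{\mathfrak{S}}
\newcommand\Db{\mathbf{D}^{\mathrm{b}}}
\newcommand\RR{\mathbf{R}}
\newcommand\TT{\mathrm{T}}
\newcommand\et{\text{\'et}}
\DeclareMathOperator\HH{H}
\DeclareMathOperator\Hom{Hom}
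\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\sHom{\mathcal{H}om}
\DeclareMathOperator\sEnd{\mathcal{E}nd}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\GL{GL}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\id{id}

\title{Hilbert schemes of points in higher dimension:\\ derived categories and deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $d\geq2$. We study the Fourier--Mukai functor from $\Db(X)$ to the perfect complexes on the Hilbert scheme $X^{[n]}$ whose kernel is the universal ideal sheaf. For every $n\geq2$ we show that it can only be full if $\cO_X$ is exceptional. Conversely, if $\cO_X$ is exceptional we prove that it is fully faithful for $n\leq4$ in every dimension, and for every $n$ once $d$ exceeds an explicit bound. This settles the case of Hilbert cubes, and it covers singular, reducible and non-reduced Hilbert schemes. The proof compares $X^{[n]}$ with the stack of finite algebras. The same comparison computes the first-order deformations of $X^{[3]}$ for $d\geq3$, and those of any $X^{[n]}$ in large dimension.
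\end{abstract}

\tableofcontents

\section{Introduction}
Let $X$ be a smooth projective variety of dimension $d\geq2$, and let $\cI$ be the ideal sheaf of the universal subscheme in $X\times X^{[n]}$. It defines a functor
\[
  \Phi_\cI\colon\Db(X)\to\Perf(X^{[n]})\subset\Db(X^{[n]}).
\]
Suppose that $\cO_X$ is exceptional, i.e.\ that $\HH^i(X,\cO_X)=0$ for $i>0$. Then $\Phi_\cI$ is known to be fully faithful in two cases: for $d=2$ by Krug--Sosna \cite[theorem~1.2]{KS}, and for $n=2$ by Belmans--Fu--Raedschelders \cite[theorem~A]{BFR}. Krug--Rennemo showed that $\Phi_\cI$ is always faithful \cite{KR}, so the question is whether it is full. For surfaces, Belmans--Krug proved that the condition on $\cO_X$ is necessary \cite[theorem~A]{BK}. In higher dimension they record as open the necessity for $n=2$, and both necessity and sufficiency for $n=3$ \cite[remark~5]{BK}.

Our main result answers these questions, and goes beyond the range in which $X^{[n]}$ is smooth. Set
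\begin{equation}\label{eq:dn}
  d_n=\begin{cases}2&\text{if } n\leq4,\\ 2^{2^N}\text{ with }N=n(n-1)^2/2&\text{if } n\geq5.\end{cases}
\end{equation}

\begin{alphatheorem}\label{thm:A}
Let $X$ be a smooth projective variety of dimension $d\geq2$, and let $n\geq2$.
\begin{enumerate}
\item If $\Phi_\cI$ is full, then $\cO_X$ is exceptional.
\item If $\cO_X$ is exceptional and $d\geq d_n$, then $\Phi_\cI$ is fully faithful.
\end{enumerate}
In particular, for $n\leq4$ and in every dimension $d\geq2$, the functor $\Phi_\cI$ is fully faithful if and only if $\cO_X$ is exceptional.
\end{alphatheorem}

Here $X^{[n]}$ carries its natural scheme structure. It is singular for $n\geq4$ and $d\geq3$, and reducible for $n\geq8$ and $d\geq4$ \cite{CEVV}. It is non-reduced when $n$ and $d$ are large \cite{Je}. One would like to remove the bound in the second part altogether. We neither prove nor disprove this: sufficiency remains open for $n\geq5$ and $3\leq d<d_n$.

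The sufficiency rests on a description of the extensions between tautological bundles. For surfaces these formulae are due to Scala and Krug \cite{Sc,Kr}. In higher dimension, Euler characteristics of this kind are the subject of a conjecture of Wang--Zhou \cite{WZ}, studied by Hu \cite{Hu}.

\begin{alphatheorem}\label{thm:B}
Let $n\geq3$, let $X$ be a smooth projective variety of dimension $d\geq d_n$, and write $\mathsf{S}^r$ for the graded symmetric power $\Sym^r\HH^\bullet(X,\cO_X)$. For vector bundles $E$ and $F$ on $X$ we have
\begin{align*}
  \HH^\bullet(X^{[n]},\cO)&\cong\mathsf{S}^n,\\
  \HH^\bullet(X^{[n]},F^{[n]})&\cong\HH^\bullet(X,F)\otimes\mathsf{S}^{n-1},\\
  \Ext^\bullet(E^{[n]},\cO)&\cong\HH^\bullet(X,E^\vee)\otimes\mathsf{S}^{n-1},\\
  \Ext^\bullet(E^{[n]},F^{[n]})&\cong\bigl(\Ext^\bullet(E,F)\otimes\mathsf{S}^{n-1}\bigr)\oplus\bigl(\HH^\bullet(X,E^\vee)\otimes\HH^\bullet(X,F)\otimes\mathsf{S}^{n-2}\bigr).
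\end{align*}
\end{alphatheorem}

We then turn to deformations. For $n=2$, $d\geq3$ and $\cO_X$ exceptional, the tangent sheaves of $X$ and $X^{[2]}$ have the same cohomology \cite[theorem~C]{BFR}, and analogous results for Hilbert cubes are anticipated in op.~cit. We prove such a result for cubes, and for any number of points in large dimension.

\begin{alphatheorem}\label{thm:C}
For every $n\geq3$ there is an integer $d_n'$, with $d_3'=3$, such that for every smooth projective variety $X$ of dimension $d\geq d'_n$
\[
  \HH^\bullet(X^{[n]},\TT_{X^{[n]}})\cong\HH^\bullet(X,\TT_X)\otimes\mathsf{S}^{n-1},
\]
and every first-order deformation of $X^{[n]}$ is locally trivial. In particular, if $\cO_X$ is exceptional, then $X^{[n]}$ is infinitesimally rigid if and only if $X$ is.
\end{alphatheorem}

The proofs use neither the derived McKay correspondence nor a description of $X^{[n]}$ by blowups. The Hilbert scheme of $\bA^d$ is open in a vector bundle over the stack of algebras of rank $n$, a stack which is independent of $d$. This point of view is taken from Poonen \cite{Po}, and Hoyois--Jelisiejew--Nardin--Totaro--Yakerson use it to let $d$ grow in motivic homotopy theory \cite{HJNTY}. On the vector bundle we compute sections by classical invariant theory. We then pass to the open subset by Teleman's weight argument \cite{Te}, see also \cite{HL}. The singularities enter only through the weights of one free resolution.

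Section~\ref{sec:prelim} sets up the Hilbert scheme and the stack of algebras. Theorem~\ref{thm:B} is proved in section~\ref{sec:direct}, theorem~\ref{thm:A} in section~\ref{sec:ff}, and theorem~\ref{thm:C} in section~\ref{sec:def}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Hilbert schemes and tautological bundles}
Let $Z\subset X\times X^{[n]}$ be the universal subscheme, and set $E^{[n]}=\Phi_{\cO_Z}(E)$ for $E\in\Db(X)$. If $E$ is a vector bundle, so is $E^{[n]}$. There is a distinguished triangle, natural in $E$,
\begin{equation}\label{eq:triangle}
  \Phi_\cI(E)\to\RR\Gamma(X,E)\otimes\cO_{X^{[n]}}\to E^{[n]}\xrightarrow{\partial_E}\Phi_\cI(E)[1].
\end{equation}
In particular $\Phi_\cI(E)$ is perfect.

Let $\pi\colon X^n\to X^{(n)}$ be the quotient by $\fS_n$, and let $\rho\colon X^{[n]}\to X^{(n)}$ be the Hilbert--Chow morphism, which is projective. Let $j\colon X^{(n)}_\circ\hookrightarrow X^{(n)}$ be the locus of $n$ distinct points. Over this locus $\rho$ is an isomorphism and $\pi$ is an $\fS_n$-torsor. Its complement has codimension $d\geq2$. We use the same notation for $\bA^d$ in place of $X$.

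The following standard lemma reduces questions about $\RR\rho_*$ to affine space.

\begin{lemma}\label{lem:local}
For $z\in X^{(n)}$ there are a point $z'\in(\bA^d)^{(n)}$ and an isomorphism between the completed local rings at $z$ and $z'$, over which $X^{[n]}$ and $(\bA^d)^{[n]}$ become isomorphic, compatibly with the algebras $\cO^{[n]}$ and the loci of distinct points.
\end{lemma}

\begin{proof}
Choose an affine neighbourhood of the support of $z$ and a map to $\bA^d$ which is injective on the support and \'etale there. Let $z'$ be the image of $z$. The map identifies the formal neighbourhoods of the two supports, and hence the completed local rings at $z$ and $z'$. A family of subschemes whose cycle lies in an infinitesimal neighbourhood of $z$ is contained in the formal neighbourhood of the support. So the formal completions of the two Hilbert schemes along $\rho^{-1}(z)$ and $\rho^{-1}(z')$ are identified, together with their universal algebras. Since $\rho$ is projective, Grothendieck's existence theorem algebraises this identification. The locus of distinct points is the locus where the universal algebra is \'etale.
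\end{proof}

\subsection{The stack of finite algebras}\label{subsec:stack}
Assume that $n\geq3$. Let $\cB$ be the stack of commutative unital algebras which are locally free of rank $n$, and let $\cA$ be the universal algebra. The trace splits it as $\cA=\cO\oplus\ker(\tr)$.

Put $m=n-1$, $V=k^m$, $G=\GL(V)$ and $M=\Hom(\Sym^2V,V)$, so that $\dim M=N=n(n-1)^2/2$. Consider an algebra structure on $k\oplus V$ for which $V=\ker(\tr)$. For $x,y\in V$ write $xy=\gamma(x,y)+\mu(x,y)$, with $\gamma$ scalar and $\mu\in M$, and put $\mu_x=\mu(x,-)$. Then $\tr\mu_x=\tr(x)=0$. Computing $\tr(xy)$ in two ways gives $n\gamma(x,y)=2\gamma(x,y)+\tr(\mu_x\mu_y)$, so $\gamma$ is a quadratic function of $\mu$. Therefore
\[
  \cB=[B/G],\qquad B\subset M_0\subset M,
\]
where $M_0$ is the linear subspace $\{\tr\mu_x=0\text{ for all }x\}$, and $B$ is cut out in $M_0$ by the associator $V^{\otimes3}\to k\oplus V$. The ideal of $B$ in $k[M]$ is thus homogeneous and generated in degrees at most $3$. The \'etale algebras form an open substack, isomorphic to the classifying stack of $\fS_n$.

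The algebra $\cO_X^{[n]}$ defines a morphism $b\colon X^{[n]}\to\cB$. It exhibits $X^{[n]}$ as an open substack of the stack of maps from $\operatorname{Spec}\cA$ to $X$. Hence $b$ is smooth, with relative tangent bundle $\TT_X^{[n]}$. For $\bA^d$ the stack of maps is the total space of $\cA^{\oplus d}$,
\[
  \cB_d=[(B\times(k\oplus V)^d)/G],
\]
and $(\bA^d)^{[n]}$ is the open substack on which the $d$ sections generate the algebra. The open substack on which the algebra is \'etale is $[(\bA^d)^n/\fS_n]$.

\subsection{Summary of notation}
For a coherent sheaf $\cF$ on $\cB$, let $\Gamma_d(\cF)$ be the space of sections of its pullback to $\cB_d$. Let $\Gamma_d^\et(\cF)$ be the space of sections over $[(\bA^d)^n/\fS_n]$. Both functors are exact, since they take invariants of a reductive group on an affine scheme. Restriction gives a natural map $\Gamma_d\to\Gamma_d^\et$. We write $p_i\colon X^n\to X$ for the projections.

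\paragraph{Conventions}
The field $k$ is algebraically closed of characteristic $0$. Unless stated otherwise, $X$ is a connected smooth projective variety of dimension $d\geq2$, with no condition on $\cO_X$. In sections~\ref{sec:direct} and~\ref{sec:def} we assume $n\geq3$.

\section{Direct images along the Hilbert--Chow morphism}\label{sec:direct}
In this section we prove theorem~\ref{thm:B}. We first compute sections on $\cB_d$, and then compare them with cohomology on the Hilbert scheme.

\subsection{Sections on the stack}
The next lemma says that tensors with a single output do not see the non-smoothable algebras. The argument follows Procesi's treatment of trace identities \cite{Pr}; compare Vaccarino's theorem on the invariants of commuting matrices \cite{Va}.

\begin{lemma}\label{lem:covariants}
Let $\cF$ be a direct summand of $\sHom(\cA^{\otimes r},\cA)$ for some $r\geq0$. Then $\Gamma_d(\cF)\to\Gamma_d^\et(\cF)$ is bijective for every $d$.
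\end{lemma}

\begin{proof}
We may assume $\cF=\sHom(\cA^{\otimes r},\cA)$. The map for $\cF$ is the direct summand of $\Gamma_{d+r}(\cA)\to\Gamma_{d+r}^\et(\cA)$ which is multilinear in the last $r$ sections. So it suffices to treat $\cF=\cA$, for all $d$.

Present $\cB_d$ as the quotient by $\GL_n$ of the affine scheme whose points consist of a commutative associative multiplication on $k^n$, a unit, and vectors $a_1,\dots,a_d$. This is a closed subscheme of a representation, and equivariant maps from it to $k^n$ extend to that representation. By the first fundamental theorem for $\GL_n$, the space $\Gamma_d(\cA)$ is therefore spanned by contractions of these tensors having one free output.

Such a contraction is a directed graph in which each vertex has exactly one outgoing edge. The component containing the free output is a tree, and it evaluates to a monomial in the $a_i$. Every other component has a unique cycle. It evaluates to the trace of a product of multiplication operators, which by associativity is the trace of a monomial. Since $\tr(1)=n$, we find that $\Gamma_d(\cA)$ is spanned by the sections
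\begin{equation}\label{eq:spanning}
  f\cdot\tr(f_1)\cdots\tr(f_s),
\end{equation}
where $f$ is a monomial and $\{f_1,\dots,f_s\}$ is a multiset of non-constant monomials.

The polarised Cayley--Hamilton identity writes $\tr(f_1)\cdots\tr(f_n)\cdot1$ as a linear combination of sections \eqref{eq:spanning} with fewer than $n$ traces. By induction on $s$, the sections with $s\leq n-1$ already span.

Let $S=k[x_1,\dots,x_d]$. Taking the first coordinate identifies $\Gamma_d^\et(\cA)=(k^n\otimes S^{\otimes n})^{\fS_n}$ with $S\otimes(S^{\otimes n-1})^{\fS_{n-1}}$. Filter this space by the number of non-constant factors among the last $n-1$. For $s\leq n-1$, the image of \eqref{eq:spanning} has as its leading term a non-zero multiple of
\[
  f\otimes\operatorname{sym}(f_1\otimes\dots\otimes f_s\otimes1\otimes\dots\otimes1).
\]
These leading terms form a basis. So a spanning set of $\Gamma_d(\cA)$ maps to a basis of $\Gamma_d^\et(\cA)$, and the lemma follows.
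\end{proof}

\subsection{From the stack to the Hilbert scheme}
For $1\leq t\leq m$ fix a decomposition $V=V'\oplus V''$ with $\dim V''=t$. Let $\lambda_t\colon\mathbb{G}_{\mathrm m}\to G$ act with weight $0$ on $V'$ and weight $1$ on $V''$. Set
\[
  c_t=t\left(d+\binom{m-t}{2}\right)\geq d.
\]

\begin{definition}
A finite-dimensional representation of $G$ is \emph{$d$-bounded} if, for every $t$, all its $\lambda_t$-weights are greater than $-c_t$. A coherent sheaf on $\cB$ is \emph{$d$-bounded} if, as an equivariant $k[M]$-module, it has a finite resolution by modules $R_i\otimes k[M]$ in which all $R_i$ are $d$-bounded.
\end{definition}

Every coherent sheaf on $\cB$ is graded by the centre of $G$, so it has a finite minimal equivariant resolution. It is therefore $d$-bounded for all sufficiently large $d$.

The following is an instance of Teleman's quantization theorem \cite{Te}. We include the proof because the exact bound matters.

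\begin{proposition}\label{prop:quant}
If $\cF$ is $d$-bounded, then $\HH^i((\bA^d)^{[n]},b^*\cF)=0$ for $i>0$, and the restriction $\Gamma_d(\cF)\to\HH^0((\bA^d)^{[n]},b^*\cF)$ is bijective.
\end{proposition}

\begin{proof}
Let $Y=M\times(k\oplus V)^d$. For a point $y\in Y$, with components $\mu\in M$ and $v_1,\dots,v_d\in V$, let $\langle y\rangle\subset V$ be the smallest subspace which contains the $v_i$ and is closed under $\mu$. Let $U_t\subset Y$ be the open set where $\langle y\rangle$ has codimension at most $t$. Then $U_m=Y$, and $(\bA^d)^{[n]}$ is the quotient by $G$ of the part of $U_0$ lying over $B$.

Pulling back a resolution of $\cF$ to $Y$, we see that it suffices to prove that
\[
  \HH^\bullet(Y,R\otimes\cO)^G\to\HH^\bullet(U_0,R\otimes\cO)^G
\]
is bijective for every $d$-bounded representation $R$. Put $S_t=U_t\setminus U_{t-1}$. We will show that the local cohomology $\HH^\bullet_{S_t}(U_t,R\otimes\cO)^G$ vanishes for $1\leq t\leq m$.

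Let $Q\subset G$ be the stabiliser of $V'$. Let $Y_t\subset Y$ be the linear subspace defined by $v_i\in V'$ and $\mu(V',V')\subset V'$, and let $Y_t^\circ\subset Y_t$ be the open set where $\langle y\rangle=V'$. The morphism $G\times^QY_t\to Y$ is proper, and the preimage of $U_t$ is $G\times^QY_t^\circ$. On this preimage it is a monomorphism: over any base, the subbundle $V'$ is recovered as the span of the iterated products of the $v_i$. So $S_t\cong G\times^QY_t^\circ$ is a smooth closed subvariety of $U_t$.

Along $Y_t^\circ$, the normal bundle $\cN$ of $S_t$ is the cokernel of a fibrewise injective map between trivial bundles
\[
  \operatorname{Lie}G/\operatorname{Lie}Q=\Hom(V',V/V')\longrightarrow Y/Y_t=\Hom(k^d\oplus\Sym^2V',V/V').
\]
Its rank is $t\bigl(d+\binom{m-t+1}{2}-(m-t)\bigr)=c_t$. The only non-zero local cohomology sheaf $\mathcal{H}^{c_t}_{S_t}(\cO)$ has an exhaustive filtration with quotients $\det\cN\otimes\Sym^l\cN$, for $l\geq0$. So it suffices to prove
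\begin{equation}\label{eq:Qcoh}
  \HH^p\bigl(Q,\HH^q(Y_t^\circ,R\otimes\det\cN\otimes\Sym^l\cN)\bigr)=0\qquad\text{for all }p,q,l.
\end{equation}

We now count $\lambda_t$-weights. The representation $Y_t$ has weights $\leq0$, so $k[Y_t]$ has weights $\geq0$. The open set $Y_t^\circ$ is a union of non-vanishing loci of functions of weight $0$, namely minors formed from iterated products of the $v_i$. The representation $Y/Y_t$ has weight $1$. Computing with this affine cover, we find that $\HH^q(Y_t^\circ,R\otimes\det\cN\otimes\Sym^l\cN)$ has strictly positive weights, because $R$ is $d$-bounded.

The nilradical $\mathfrak u=\Hom(V'',V')$ of $\operatorname{Lie}Q$ has weight $-1$. For any representation $R'$ of $Q$, the group $\HH^p(Q,R')$ is a subquotient of the Levi invariants in $\bigwedge^p\mathfrak u^\vee\otimes R'$. The Levi subgroup contains $\lambda_t$, so these invariants vanish when $R'$ has strictly positive weights. This proves \eqref{eq:Qcoh}.
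\end{proof}

\begin{lemma}\label{lem:weights}
If $d\geq d_n$, then $\sEnd(\cA)$ is $d$-bounded.
\end{lemma}

\begin{proof}
The sheaf $\sEnd(\cA)$ corresponds to $\operatorname{End}(k\oplus V)\otimes k[B]$, and $\operatorname{End}(k\oplus V)$ has $\lambda_t$-weights $\geq-1$. So it suffices to resolve $k[B]$ using representations whose $\lambda_t$-weights are at least $2-c_t$. Note that $k[M_0]$ has a Koszul resolution with terms $\bigwedge^iV\otimes k[M]$, and that the weights of $\bigwedge^iV$ are $\geq0$.

\emph{The case $n=3$.} Here $\dim M_0=4=\dim G$. The orbit of \'etale algebras has finite stabilisers, so it is dense in $M_0$, and $B=M_0$. The Koszul resolution suffices, since $c_t\geq d\geq2$.

\emph{The case $n=4$.} Put $U=\Sym^2V$, so that $M_0^\vee\cong\bigwedge^2U\otimes(\det V)^{-1}$. Under this isomorphism the scheme $B$ is the Pl\"ucker cone over $\operatorname{Gr}(2,6)$; see Katz \cite{Ka} and Dimca--Szendr\H oi \cite[\S3.3]{DS}, where $\bA^3\times B$ appears as the open subset of $(\bA^3)^{[4]}$ on which $1,x_1,x_2,x_3$ is a basis. By \cite{JPW}, see also \cite[\S6.4]{We}, the minimal resolution of $k[B]$ over $k[M_0]$ is built from the trivial representation and the representations $\mathbb{S}_\nu U\otimes(\det V)^{-|\nu|/2}$ for the partitions $\nu$ in the table below.

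The $\lambda_1$-weights of $U$ are $(0,0,0,1,1,2)$ and its $\lambda_2$-weights are $(0,1,1,2,2,2)$. The smallest weight of $\mathbb{S}_\nu U\otimes(\det V)^{-|\nu|/2}$ is therefore $\nu_4+\nu_5+2\nu_6-|\nu|/2$ for $\lambda_1$, and $\nu_2+\nu_3+2(\nu_4+\nu_5+\nu_6)-|\nu|$ for $\lambda_2$. These values are as follows.
\begin{center}
\begin{tabular}{lccccccc}
\toprule
$\nu$&$(1^4)$&$(2,1^4)$&$(3,1^5)$&$(2^5)$&$(3,2^4,1)$&$(3^2,2^4)$&$(3^6)$\\
\midrule
homological degree&1&2&3&3&4&5&6\\
$\lambda_1$&$-1$&$-1$&0&$-1$&0&1&3\\
$\lambda_2$&0&0&0&2&2&3&6\\
\bottomrule
\end{tabular}
\end{center}
The central cocharacter $\lambda_3$ acts with weight $|\nu|/2\geq0$. Tensoring with the Koszul resolution gives a resolution over $k[M]$ with all weights $\geq-1$. This suffices, since $c_1=d+1$, $c_2=2d$ and $c_3=3d$ are all at least $3$.

\emph{The case $n\geq5$.} The representation $M^\vee=\Sym^2V\otimes V^\vee$ has weights $\geq-1$. The part of $\operatorname{Tor}^{k[M]}_\bullet(k[B],k)$ of internal degree $l$ is a sum of subquotients of $(M^\vee)^{\otimes l}$, so it has weights $\geq-l$. An ideal generated in degrees at most $\delta$ in $N\geq2$ variables has regularity at most $(2\delta)^{2^{N-2}}$ \cite{CS}. Taking $\delta=3$, every degree $l$ which occurs satisfies
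\[
  l+2\leq6^{2^{N-2}}+N+1\leq2^{2^N}\leq d\leq c_t.\qedhere
\]
\end{proof}

\subsection{Comparison with the symmetric quotient stack}
Call a bundle $\cP$ on $X^{[n]}$ \emph{basic} if it is $\cO$, or $E^{[n]}$ for a vector bundle $E$ on $X$. Define the $\fS_n$-equivariant bundle $\widetilde\cP$ on $X^n$ to be $\cO$, respectively $\bigoplus_ip_i^*E$. Over the locus of distinct points $\widetilde\cP$ is the pullback of $\cP$. By Hartogs' theorem, every morphism between basic bundles therefore induces a morphism between the corresponding equivariant bundles.

\begin{proposition}\label{prop:direct}
Let $d\geq d_n$. For basic bundles $\cP$ and $\cQ$ there is an isomorphism
\[
  \RR\rho_*\sHom(\cP,\cQ)\cong\bigl(\pi_*\sHom(\widetilde\cP,\widetilde\cQ)\bigr)^{\fS_n},
\]
natural in $\cP$ and $\cQ$.
\end{proposition}

\begin{proof}
Put $\mathcal{H}=\sHom(\cP,\cQ)$. By Hartogs' theorem the right-hand side is $j_*j^*\rho_*\mathcal{H}$. So we must show that $\mathrm{R}^i\rho_*\mathcal{H}=0$ for $i>0$, and that $\rho_*\mathcal{H}\to j_*j^*\rho_*\mathcal{H}$ is an isomorphism. Naturality is then automatic.

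Both claims can be checked after flat base change to the completed local rings of $X^{(n)}$. A vector bundle on $X$ is trivial near any finite set. Moreover $\cO$, $\cA$ and $\cA^\vee$ are direct summands of $\sEnd(\cA)$. By lemma~\ref{lem:local} we may thus replace $X$ by $\bA^d$ and $\mathcal{H}$ by $b^*\cF$, with $\cF=\sEnd(\cA)$.

Now $(\bA^d)^{(n)}$ is affine. Lemma~\ref{lem:weights} and proposition~\ref{prop:quant} give the vanishing, and they identify the global sections with $\Gamma_d(\cF)$. By lemma~\ref{lem:covariants} these restrict isomorphically to $\Gamma_d^\et(\cF)$. By Hartogs' theorem the latter is the space of sections over the locus of distinct points.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:B}]
By proposition~\ref{prop:direct} we have $\Ext^\bullet(\cP,\cQ)\cong\Ext^\bullet_{X^n}(\widetilde\cP,\widetilde\cQ)^{\fS_n}$. For $\cP=E^{[n]}$ and $\cQ=F^{[n]}$, the group $\fS_n$ permutes the summands $p_l^*E^\vee\otimes p_i^*F$ in two orbits, represented by $(i,l)=(1,1)$ and $(1,2)$. The stabilisers are $\fS_{n-1}$ and $\fS_{n-2}$. The K\"unneth formula then gives the two summands in the last formula. In the other three cases there is a single orbit, and the same argument applies.
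\end{proof}

\section{Fully faithfulness}\label{sec:ff}
In this section we prove theorem~\ref{thm:A}. We abbreviate $\Phi=\Phi_\cI$.

\subsection{Sufficiency}
Given proposition~\ref{prop:direct}, the computation is the one which Krug--Sosna carry out on the symmetric quotient stack \cite[\S5]{KS}.

\begin{proof}[Proof of theorem~\ref{thm:A}(2)]
The case $n=2$ is \cite[theorem~A]{BFR}, so let $n\geq3$. Since $\cO_X$ is exceptional, $\mathsf{S}^r=k$ for all $r$.

First let $E$ and $F$ be line bundles such that $E$, $F$ and $E^\vee\otimes F$ have no higher cohomology. By proposition~\ref{prop:direct}, the evaluation map $\HH^0(F)\otimes\cO\to F^{[n]}$ is an isomorphism on cohomology. Hence $\HH^\bullet(X^{[n]},\Phi F)=0$. The triangle \eqref{eq:triangle} for $E$ now shows that composition with $\partial_E$ gives isomorphisms
\begin{equation}\label{eq:step1}
  \Ext^i(\Phi E,\Phi F)\cong\Ext^{i+1}(E^{[n]},\Phi F).
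\end{equation}

By the triangle \eqref{eq:triangle} for $F$, the right-hand side is computed by the map
\[
  \epsilon\colon\Ext^\bullet(E^{[n]},\cO)\otimes\HH^0(F)\to\Ext^\bullet(E^{[n]},F^{[n]}).
\]
By naturality in proposition~\ref{prop:direct} we may compute $\epsilon$ on $X^n$. There it sends $\alpha\otimes s\in\HH^\bullet(E^\vee)\otimes\HH^0(F)$ to the matrix with entries $p_l^*\alpha\cdot p_i^*s$. The entries $(1,1)$ and $(1,2)$ identify the target with
\[
  \Hom(E,F)\oplus\bigl(\HH^\bullet(E^\vee)\otimes\HH^0(F)\bigr),
\]
and the second component of $\epsilon$ is the identity. The first summand consists of the diagonal matrices $u^{[n]}$, for $u\in\Hom(E,F)$.

So $\epsilon$ is injective, with cokernel $\Hom(E,F)$ in degree $0$. It follows that the groups \eqref{eq:step1} vanish for $i\neq0$, and that $u\mapsto\partial_F\circ u^{[n]}$ is a bijection from $\Hom(E,F)$ to $\Ext^1(E^{[n]},\Phi F)$. As $\partial_F\circ u^{[n]}=\Phi(u)[1]\circ\partial_E$, we conclude that
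\begin{equation}\label{eq:ff}
  \Phi\colon\Ext^\bullet(E,F)\to\Ext^\bullet(\Phi E,\Phi F)
\end{equation}
is bijective.

Now let $L$ be very ample. For every $a$, the bundles $L^a,\dots,L^{a+d}$ generate $\Db(X)$ as a thick subcategory \cite[theorem~4]{Or}. Fix $E=L^a$ with $a\gg0$. The objects $F$ for which \eqref{eq:ff} is bijective form a thick subcategory. It contains all sufficiently high powers of $L$, so it is all of $\Db(X)$. The same argument in the first variable completes the proof.
\end{proof}

\begin{remark}
For each $n\geq3$, theorems~\ref{thm:A}(2) and~\ref{thm:B} also hold for the reduced Hilbert scheme and for the smoothable component, once $d$ is sufficiently large. Indeed, since $b$ is smooth, these schemes are the preimages of closed substacks $\cB'\subset\cB$ which contain the \'etale locus. The bijection in lemma~\ref{lem:covariants} factors through the surjection $\Gamma_d(\cF)\to\Gamma_d(\cF\otimes\cO_{\cB'})$, so the lemma holds on $\cB'$. Moreover $\sEnd(\cA)\otimes\cO_{\cB'}$ is $d$-bounded for $d\gg0$. The remaining arguments are unchanged.
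\end{remark}

\subsection{Necessity}
This part does not use section~\ref{sec:direct}, which is why it needs no bound on $n$. We test fullness on a family in which one point moves and the others stay fixed.

\begin{proof}[Proof of theorem~\ref{thm:A}(1)]
Let $a\in\HH^i(X,\cO_X)$ with $i>0$. We must show that $a=0$. Let $\tr(a)$ be its image under
\[
  \HH^i(X,\cO_X)\to\HH^i(X^{[n]},\cO_X^{[n]})\xrightarrow{\tr}\HH^i(X^{[n]},\cO).
\]
Choose a smooth curve $C\subset X$, of genus $g$, and let $F$ be the pushforward of a general line bundle of degree $g-1$ on $C$. Then $\RR\Gamma(X,F)=0$, so $\partial_F\colon F^{[n]}\to\Phi F[1]$ is an isomorphism. As $\Phi$ is full, there is a class $u\in\Ext^i(F,F)$ with
\begin{equation}\label{eq:full}
  u^{[n]}=\tr(a)\cdot\id_{F^{[n]}}.
\end{equation}

Choose distinct points $x_1,\dots,x_{n-1}\in X$ with $x_1\in C$. Let $\sigma\colon T\to X$ be their blowup, with exceptional divisors $D_l$. Let $Z_T\subset X\times T$ be the union of the graph $\Gamma_\sigma$ and the subschemes $\{x_l\}\times T$. The graph meets $\{x_l\}\times T$ in $D_l$, so there is an exact sequence
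\[
  0\to\bigoplus_l\cO_{x_l}\boxtimes\cO_T(-D_l)\to\cO_{Z_T}\to\cO_{\Gamma_\sigma}\to0.
\]
Thus $Z_T$ is flat of degree $n$ over $T$, and it defines a morphism $\iota\colon T\to X^{[n]}$. The trace of $\cO_{Z_T}$ over $T$ is the sum of the restrictions to the $n$ components, as one checks at the generic point of $T$. Since $i>0$, this gives $\iota^*\tr(a)=\sigma^*a$.

Let $e\colon\cO_T(-D_1)\to\cO_T$ be the inclusion. The morphisms of kernels
\[
  \cO_{x_1}\boxtimes\cO_T(-D_1)\to\cO_{Z_T}\to\cO_{x_1}\boxtimes\cO_T
\]
induce morphisms, natural in $F$,
\[
  F_{x_1}\otimes\cO_T(-D_1)\xrightarrow{\alpha}\mathbf{L}\iota^*F^{[n]}\xrightarrow{\beta}F_{x_1}\otimes\cO_T,\qquad\beta\circ\alpha=\id\otimes e.
\]
Here $F_{x_1}$ is the derived fibre, which is non-zero. Pull back \eqref{eq:full} along $\iota$, and compose with $\alpha$ and $\beta$. This yields $u_{x_1}\otimes e=\pm\id\otimes(\sigma^*a\cdot e)$ in
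\[
  \bigoplus_p\Ext^{i-p}_k(F_{x_1},F_{x_1})\otimes\HH^p(T,\cO_T(D_1)).
\]
The left-hand side lies in the summand $p=0$, and the right-hand side lies in the summand $p=i$. Hence $\sigma^*a\cdot e=0$. Finally, $d\geq2$ implies that $\cO_{D_1}(D_1)=\cO_{\mathbb{P}^{d-1}}(-1)$ is acyclic. So $a\mapsto\sigma^*a\cdot e$ is an isomorphism from $\HH^i(X,\cO_X)$ to $\HH^i(T,\cO_T(D_1))$, and $a=0$.
\end{proof}

\section{Deformations of Hilbert schemes}\label{sec:def}
In this section we prove theorem~\ref{thm:C}. Write $\mathbb{T}$ for the derived dual of the cotangent complex. Let $\cT^i=\mathcal{H}^i(\mathbb{T}_\cB)$, for $i\geq-1$. The sheaves $\cT^{-1}$, $\cT^0$ and $\cT^1$ are the cohomology sheaves of the equivariant complex
\begin{equation}\label{eq:tangent}
  \mathfrak{gl}(V)\otimes\cO_B\to M\otimes\cO_B\to\cN_{B/M},
\end{equation}
where $\cN_{B/M}$ is the normal sheaf.

\begin{lemma}\label{lem:rigid}
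For every $d$ we have $\Gamma_d(\cT^{-1})=\Gamma_d(\cT^0)=\Gamma_d(\cT^1)=0$.
\end{lemma}

\begin{proof}
The first two terms of \eqref{eq:tangent} are direct summands of $\sEnd(\cA)$ and $\sHom(\cA^{\otimes2},\cA)$. The equations of $B$ from section~\ref{subsec:stack} embed $\cN_{B/M}$ into $\bigl(V^\vee\oplus\Hom(V^{\otimes3},k\oplus V)\bigr)\otimes\cO_B$, which is a direct summand of $\sEnd(\cA)\oplus\sHom(\cA^{\otimes3},\cA)$. By lemma~\ref{lem:covariants}, the map $\Gamma_d\to\Gamma_d^\et$ is therefore bijective on the first two terms and injective on the third.

The \'etale locus is the classifying stack of a finite group, so its tangent complex is zero. Thus $\Gamma_d^\et$ turns \eqref{eq:tangent} into a short exact sequence. By the previous paragraph, so does $\Gamma_d$. The lemma follows because $\Gamma_d$ is exact.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:C}]
Choose $d'_n\geq d_n$ such that $\cT^{-1}$, $\cT^0$ and $\cT^1$ are $d$-bounded for all $d\geq d'_n$.

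For $n=3$ we can take $d'_3=3$. Indeed, $B=M_0$ is then smooth with generically finite stabilisers. So $\cT^{-1}=\cT^1=0$, and $\cT^0$ is the cokernel of an injection $\mathfrak{gl}(V)\otimes\cO_B\to M_0\otimes\cO_B$. The mapping cone of the two Koszul resolutions resolves $\cT^0$ by sums of the representations $\mathfrak{gl}(V)\otimes\bigwedge^iV$ and $M_0\otimes\bigwedge^iV$. Their weights are $\geq-2$, and $-2>-c_t$ when $d\geq3$.

Let $d\geq d'_n$. Lemma~\ref{lem:rigid}, proposition~\ref{prop:quant} and lemma~\ref{lem:local} give
\[
  \RR\rho_*b^*\cT^i=0\qquad\text{for }i=-1,0,1.
\]
As $b$ is smooth, there is a distinguished triangle $\TT_X^{[n]}\to\mathbb{T}_{X^{[n]}}\to b^*\mathbb{T}_\cB\to\TT_X^{[n]}[1]$. It yields an exact sequence and an isomorphism
\[
  0\to b^*\cT^{-1}\to\TT_X^{[n]}\to\TT_{X^{[n]}}\to b^*\cT^0\to0,\qquad\mathcal{H}^1(\mathbb{T}_{X^{[n]}})\cong b^*\cT^1.
\]
Hence $\TT_X^{[n]}\to\TT_{X^{[n]}}$ is an isomorphism on cohomology, and theorem~\ref{thm:B} gives the stated formula.

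First-order deformations of $X^{[n]}$ are classified by $\HH^1(X^{[n]},\mathbb{T}_{X^{[n]}})$. This group sits in an exact sequence
\[
  0\to\HH^1(X^{[n]},\TT_{X^{[n]}})\to\HH^1(X^{[n]},\mathbb{T}_{X^{[n]}})\to\HH^0(X^{[n]},b^*\cT^1)=0,
\]
so all of them are locally trivial. If $\cO_X$ is exceptional, they are classified by $\HH^1(X,\TT_X)$.
\end{proof}

\begin{remark}
The value $d_3'=3$ is optimal. For $d=2$ the weight $-2$ in the proof equals $-c_1$, so the boundedness just fails. In that case Hitchin showed that Poisson structures on the surface give additional deformations of its Hilbert schemes \cite[theorem~9]{Hi}. For example $\mathbb{P}^2$ is rigid, while $(\mathbb{P}^2)^{[3]}$ is not.
\end{remark}

\end{document}
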